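\documentclass{amsart}

\title[Combinatorial rank of pointed Hopf algebras]{The combinatorial rank of pointed Hopf algebras with abelian group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\B}{\mathfrak{B}}
\newcommand{\tB}{\widetilde{\mathfrak{B}}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dl}{\operatorname{dl}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\begin{abstract}
We prove that the combinatorial rank of a finite-dimensional pointed Hopf algebra with abelian group of grouplikes
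equals, up to an absolute additive constant, the derived length of an associated nilpotent Lie algebra.
In Cartan type, a few small orders excepted, we determine it exactly.
For the small quantum group of a simple Lie algebra with Coxeter number $h$ it is $\lfloor\log_2(h-1)\rfloor+1$,
which extends the computations by V.~K.~Kharchenko and others to all types.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

The relations of a pointed Hopf algebra cannot in general be chosen to be skew-primitive.
One can, however, impose first those relations which are skew-primitive,
then those which have become skew-primitive in the quotient, and so on.
The number of steps needed is the \emph{combinatorial rank} $\kappa$, introduced by Kharchenko \cite{K};
see also \cite{KA}.
Ardizzoni \cite{Ar} studied the corresponding invariant of a braided vector space $V$,
which counts the steps from the tensor algebra $T(V)$ to the Nichols algebra $\B(V)$.

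The problem of finding the combinatorial rank of the small quantum groups has been treated one type at a time.
Kharchenko and Andrade \'Alvarez \cite{KA} obtained $\lfloor\log_2 n\rfloor+1$ in type $A_n$.
Kharchenko and D\'iaz Sosa \cite{KD1,KD2} obtained $\lfloor\log_2(n-1)\rfloor+2$ in type $B_n$,
and $\lfloor\log_2(2n-3)\rfloor+1$ in type $D_n$.
Gusm\~ao and Pogorelsky \cite{GP} obtained $3$ and $4$ for the positive parts in types $G_2$ and $F_4$.
These results rest on explicit calculations with coproducts of root vectors.
We know of no earlier determination in types $E_6$, $E_7$, $E_8$,
nor of a comparable estimate for all finite-dimensional Nichols algebras of diagonal type.

In this paper we treat at once every finite-dimensional pointed Hopf algebra $H$ with abelian group of grouplikes,
over an algebraically closed field of characteristic zero.
To the infinitesimal braiding $V$ of $H$ there is attached a nilpotent Lie algebra $\n(V)$,
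whose derived length we denote by $\dl\n(V)$.
We prove that
\begin{equation*}
  \dl\n(V)\ \le\ \kappa(H)=\kappa(V)\ \le\ \dl\n(V)+c,
\end{equation*}
where $c$ is an absolute constant; see Theorem \ref{4.2}.
In particular, $\kappa(H)$ is at most $\log_2\log_2\dim H+c+1$.
If $V$ is of Cartan type, and the few small orders excluded in \eqref{eq3.2} do not occur, then
\begin{equation*}
  \kappa(H)=\lfloor\log_2(h-1)\rfloor+1,
\end{equation*}
where $h$ is the largest Coxeter number of a component of $V$.
This formula applies to the small quantum groups of all types, giving $4$, $5$, $5$ for $E_6$, $E_7$, $E_8$,
and to all Hopf algebras in the classification by Andruskiewitsch and Schneider \cite{AS}.
For the excluded orders, and for braidings not of Cartan type,
we do not obtain the exact value, except in the family of Proposition \ref{3.4}.

No coproduct of a root vector will be computed.
We use instead Angiono's distinguished pre-Nichols algebra \cite{A2},
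which is a free module over a skew-central Hopf subalgebra $Z$.
The elements of $Z$ are exactly the coinvariants over $\B(V)$.
It follows that all primitive relations lie in $Z$, and that this remains so at every step.
Up to a twist, $Z$ is the coordinate algebra of a unipotent group,
and dividing it by its primitives amounts to passing to the commutator subgroup.
The Lie algebra $\n(V)$ of that group was studied by Andruskiewitsch, Angiono and Rossi Bertone \cite{AAR}.
The quotients which we meet are of the kind studied by Angiono and Campagnolo \cite{AC}.

Sections 1 and 2 contain the general facts on the successive quotients.
Nichols algebras are treated in Section 3, and pointed Hopf algebras in Section 4.

\section{Preliminaries on pre-Nichols algebras}

The base field $k$ is algebraically closed and of characteristic zero in all that follows.

\subsection{}
Fix a matrix $(q_{ij})_{1\le i,j\le\theta}$ with entries in $k^\times$, where $\theta\ge1$.
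Let $\alpha_1,\dots,\alpha_\theta$ be the standard basis of $\Z^\theta$,
and let $\chi$ be the bicharacter on $\Z^\theta$ with $\chi(\alpha_i,\alpha_j)=q_{ij}$.
Let $\C$ be the category of $\Z^\theta$-graded vector spaces, with the braiding
\begin{equation*}
  u\otimes v\mapsto\chi(\deg u,\deg v)\,v\otimes u .
\end{equation*}
A Hopf algebra $R$ in $\C$ is always supposed to be $\N^\theta$-graded and connected, with finite-dimensional components.
We write $R(n)$ for its part of total degree $n$, $R^+$ for its augmentation ideal,
$P(R)$ for the space of its primitives, and $\Delta(r)=r_{(1)}\otimes r_{(2)}$ for its coproduct.
We set $P_{\ge2}(R)=\bigoplus_{n\ge2}P(R)\cap R(n)$.

Let $V\in\C$ have a basis $x_1,\dots,x_\theta$ with $\deg x_i=\alpha_i$.
By a \emph{pre-Nichols algebra} of $V$ we mean a quotient Hopf algebra $R$ of $T(V)$ in $\C$ with $R(1)=V$.
Each of these maps onto the Nichols algebra $\B(V)$, which is the only one with $P_{\ge2}=0$.

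\begin{definition}[\cite{K,Ar}]\label{1.1}
For a Hopf algebra $R$ in $\C$, define
\begin{equation*}
  R_{[0]}=R,\qquad R_{[s+1]}=R_{[s]}/\bigl(P_{\ge2}(R_{[s]})\bigr).
\end{equation*}
Let $\kappa(R)$ be the least $s$ with $P_{\ge2}(R_{[s]})=0$, or $\infty$ if there is none.
The \emph{combinatorial rank} of $V$ is $\kappa(V)=\kappa(T(V))$.
\end{definition}

Thus, for a pre-Nichols algebra $R$, the number $\kappa(R)$ is the least $s$ with $R_{[s]}=\B(V)$.

\begin{lemma}\label{1.2}
\begin{enumerate}
\item A map $R\to S$ of Hopf algebras in $\C$ induces maps $R_{[s]}\to S_{[s]}$.
\item If $R$ is a pre-Nichols algebra of $V$, and $S$ is a pre-Nichols algebra which is a quotient of $R$,
then $\kappa(S)\le\kappa(R)$.
\item If $R$ is a pre-Nichols algebra of $V$, then $R_{[s]}\to\B(V)$ is bijective in total degrees $\le s+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map sends $P_{\ge2}(R)$ into $P_{\ge2}(S)$. Now use induction on $s$.

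(2) By (1), $S_{[s]}$ lies between $R_{[s]}$ and $\B(V)$.

(3) This is clear for $s=0$. Assume it for $s$, and let $r\in R_{[s]}(s+2)$ vanish in $\B(V)$.
Then $\Delta(r)-r\otimes1-1\otimes r$ involves only factors of degree $\le s+1$, and it vanishes in $\B(V)\otimes\B(V)$.
Hence it is zero. So $r$ is primitive, and it vanishes in $R_{[s+1]}$.
\end{proof}

\subsection{}
Join $i\ne j$ by an edge if $q_{ij}q_{ji}\ne1$.
The \emph{components} of $V$ are the spans of the $x_i$ over the connected components of this graph.

\begin{lemma}\label{1.3}
\begin{enumerate}
\item If $W$ is spanned by some of the $x_i$, then $\kappa(W)\le\kappa(V)$.
\item If $\B(V)$ is finite-dimensional, then $\kappa(V)$ is the maximum of $\kappa(W)$ over the components $W$ of $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{1.2} (1), $T(W)_{[s]}$ is a retract of $T(V)_{[s]}$.
If the latter has no non-zero primitive of degree $\ge2$, then neither has the former.

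(2) Let $W_1,\dots,W_t$ be the components, and $s$ the maximum of the $\kappa(W_a)$.
We have $s\ge1$, since $T(W_a)$ is infinite-dimensional and $\B(W_a)$ is not.
For $x_i$, $x_j$ in distinct components, $x_ix_j-q_{ij}x_jx_i$ is primitive in $T(V)$.
Hence $T(V)_{[s]}$ is spanned by the ordered products of the images of the algebras $T(W_a)_{[s]}=\B(W_a)$.
Since $\dim\B(V)=\prod_a\dim\B(W_a)$ by \cite{G}, we get $T(V)_{[s]}=\B(V)$.
The opposite inequality is (1).
\end{proof}

\subsection{}\label{twist}
Let $R$ be a Hopf algebra in $\C$ whose degrees lie in a subgroup $L\subset\Z^\theta$,
and let $\sigma$ be a bicharacter on $L$.
For homogeneous elements, put
\begin{equation*}
  r*r'=\sigma(\deg r,\deg r')^{-1}rr',\qquad
  \Delta^\sigma(r)=\sigma(\deg r_{(1)},\deg r_{(2)})\,r_{(1)}\otimes r_{(2)} .
\end{equation*}
This gives a braided Hopf algebra $R^\sigma$, the \emph{twist} of $R$,
for the bicharacter
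\begin{equation*}
  (a,b)\mapsto\chi(a,b)\,\sigma(b,a)\,\sigma(a,b)^{-1}.
\end{equation*}
Twisting changes neither the primitives nor the graded ideals, so that $\kappa(R^\sigma)=\kappa(R)$.
In particular, $\kappa(V)$ depends only on the scalars $q_{ii}$ and $q_{ij}q_{ji}$.

\section{Skew-central Hopf subalgebras}

\subsection{}
We begin with a freeness result. Its proof is the leading-term argument of Milnor and Moore \cite{MM}.

\begin{lemma}\label{2.1}
Let $Z\subset R$ be Hopf algebras in $\C$. Let $\pi:R\to\overline R=R/Z^+R$ be the projection,
and set $\delta=(\id\otimes\pi)\circ\Delta$.
Choose a graded subspace $C\subset R$ which $\pi$ maps bijectively onto $\overline R$.
\begin{enumerate}
\item The multiplication $Z\otimes C\to R$ is bijective.
\item If $r\in R$ satisfies $\delta(r)=r\otimes\pi(1)$, then $r\in Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $R=C+Z^+R$, induction on the degree gives $R=ZC$.
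For homogeneous $z\in Z$ and $r\in R$ we have
\begin{equation*}
  \Delta(zr)=\chi(\deg z_{(2)},\deg r_{(1)})\,z_{(1)}r_{(1)}\otimes z_{(2)}r_{(2)} .
\end{equation*}
The terms with $z_{(2)}\in Z^+$ are killed by $\id\otimes\pi$.
Hence $\delta$ is $Z$-linear, where $Z$ acts by left multiplication on the first factor of $R\otimes\overline R$.

Let $(c_i)$ be a homogeneous basis of $C$.
If $c_i$ has total degree $n$, then $\delta(c_i)$ is the sum of $1\otimes\pi(c_i)$
and of terms whose second factors have degree $<n$.
Let $r=\sum_iz_ic_i$, where the $z_i\in Z$ are not all zero,
and let $n$ be the largest total degree of a $c_i$ with $z_i\ne0$.
The component of $\delta(r)$ in $R\otimes\overline R(n)$ is then
\begin{equation*}
  \sum_{c_i\in C(n)}z_i\otimes\pi(c_i)\ne0 .
\end{equation*}
Thus $r\ne0$, which proves (1).
If $\delta(r)=r\otimes\pi(1)$, then $n=0$, which proves (2).
\end{proof}

\subsection{}
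Let now $R$ be a pre-Nichols algebra of $V$, and let $Z\subset R$ be a Hopf subalgebra in $\C$ such that
\begin{eqnarray}
  & zr=\chi(\deg z,\deg r)\,rz \quad\text{for all homogeneous } z\in Z,\ r\in R, & \label{eq2.1}\\
  & Z^+R \text{ is the kernel of } R\to\B(V). & \label{eq2.2}
\end{eqnarray}
The second condition implies $Z(1)=0$.
Hence $P_{\ge2}(Z_{[s]})=P(Z_{[s]})$, and $\kappa(Z)$ is the least $s$ with $Z_{[s]}=k$.

\begin{proposition}\label{2.2}
\begin{enumerate}
\item $P_{\ge2}(R)=P(Z)$.
\item For every $s$, the map $Z_{[s]}\to R_{[s]}$ is injective,
and the pair $Z_{[s]}\subset R_{[s]}$ satisfies \eqref{eq2.1}, \eqref{eq2.2}.
\item $\kappa(R)=\kappa(Z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) An element $p\in P_{\ge2}(R)$ vanishes in $\overline R=\B(V)$.
So $\delta(p)=p\otimes\pi(1)$, and $p\in Z$ by Lemma \ref{2.1} (2).
The other inclusion holds since $Z(1)=0$.

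(2) It suffices to treat $s=1$. Set $J=P(Z)Z$.
By \eqref{eq2.1} and (1), we have $Z_{[1]}=Z/J$ and $R_{[1]}=R/JR$.
Lemma \ref{2.1} (1) identifies $JR$ with $J\otimes C$, so that $JR\cap Z=J$.
The two conditions clearly pass to the quotient.

(3) By (2), we have $R_{[s]}=\B(V)$ if and only if $Z_{[s]}=k$.
\end{proof}

\subsection{}\label{lie}
Assume in addition that $Z$ is a finitely generated domain.
Let $L\subset\Z^\theta$ be the subgroup generated by the degrees of $Z$.
If $a$, $b$ are degrees of non-zero elements of $Z$, then \eqref{eq2.1} gives
$\chi(a,a)=1$ and $\chi(a,b)\chi(b,a)=1$.
Hence $\chi$ is alternating on $L$.
As $L$ is free, there is a bicharacter $\sigma$ on $L$ with $\chi(a,b)=\sigma(a,b)\sigma(b,a)^{-1}$.
The twist $Z^\sigma$ is then an ordinary connected graded Hopf algebra, and it is commutative by \eqref{eq2.1}.
By the theorem of Milnor and Moore \cite{MM}, it is the graded dual $U(\n)^g$
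of the enveloping algebra of a positively graded Lie algebra $\n$.
Since $Z$ is finitely generated, $\n$ is finite-dimensional, and hence nilpotent.

We write $\n^{(0)}=\n$ and $\n^{(s+1)}=[\n^{(s)},\n^{(s)}]$.
The derived length $\dl\n$ is the least $s$ with $\n^{(s)}=0$.

\begin{proposition}\label{2.3}
We have $\dim P(Z)=\dim\n/\n^{(1)}$ and $(Z^\sigma)_{[s]}=U(\n^{(s)})^g$.
Consequently, $\kappa(R)=\dl\n$.
\end{proposition}

\begin{proof}
Choose a homogeneous basis $u_1,\dots,u_m$ of $\n$ such that $u_{r+1},\dots,u_m$ span $\n^{(1)}$.
The monomials $u^{(a)}=\prod_iu_i^{a_i}/a_i!$ form a basis of $U=U(\n)$,
and $\Delta(u^{(a)})=\sum_{b+b'=a}u^{(b)}\otimes u^{(b')}$.
Therefore $Z^\sigma=k[y_1,\dots,y_m]$, where the monomials $y^a$ form the dual basis.
The kernel of the restriction map $U^g\to U(\n^{(1)})^g$ is the ideal $(y_1,\dots,y_r)$.

The primitives of $U^g$ are the functionals which vanish on $k+(U^+)^2$.
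Since $U^+/(U^+)^2=\n/\n^{(1)}$, the space $(U^+)^2$ is spanned by $u_{r+1},\dots,u_m$ and the monomials of length $\ge2$.
Hence $y_1,\dots,y_r$ form a basis of $P(Z^\sigma)=P(Z)$, and $(Z^\sigma)_{[1]}=U(\n^{(1)})^g$.
The formula for all $s$ follows by induction.
The last assertion follows from Proposition \ref{2.2} (3) and Subsection \ref{twist}.
\end{proof}

\section{The combinatorial rank of Nichols algebras of diagonal type}

In this section $\B(V)$ is supposed to be finite-dimensional.

\subsection{}
Suppose first that $V$ has only one component.
Let $\Delta_+$ be the set of positive roots of $\B(V)$, with root vectors $x_\beta$,
and let $N_\beta\ge2$ be the order of $\chi(\beta,\beta)$.
Then $\dim\B(V)=\prod_{\beta\in\Delta_+}N_\beta$.
Let $\mathfrak{O}\subset\Delta_+$ be the set of positive Cartan roots,
and $\tB$ the distinguished pre-Nichols algebra of $V$.
We need the following results of Angiono; see \cite[Theorem 3.1]{A1} and \cite{A2}.
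\begin{itemize}
\item[(A1)] The subalgebra $Z\subset\tB$ generated by the $x_\beta^{N_\beta}$, $\beta\in\mathfrak{O}$,
is a quantum affine space on these generators.
It is a Hopf subalgebra in $\C$, and satisfies \eqref{eq2.1}, \eqref{eq2.2}.
\item[(A2)] The kernel of $T(V)\to\tB$ is generated by some powers $x_i^{N_{\alpha_i}}$ and quantum Serre elements,
all of which are primitive in $T(V)$, and by elements from a finite list of families.
The list is the same for all $V$, and each family has a fixed degree.
\end{itemize}
Fix once and for all an integer $c\ge1$ such that the degrees in this list are $\le c+1$.

By (A1), Subsection \ref{lie} gives a nilpotent Lie algebra of dimension $|\mathfrak{O}|$, which we denote by $\n(V)$.
If $V$ has several components, we let $\n(V)$ be the direct sum of their Lie algebras.

\begin{theorem}\label{3.1}
We have
\begin{equation*}
  \dl\n(V)\le\kappa(V)\le\dl\n(V)+c .
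\end{equation*}
In particular, $\kappa(V)\le\log_2\log_2\dim\B(V)+c+1$.
\end{theorem}

\begin{proof}
By Lemma \ref{1.3} (2), we may suppose that $V$ has one component.
Proposition \ref{2.3} gives $\kappa(\tB)=\dl\n(V)$.
The first inequality now follows from Lemma \ref{1.2} (2).

The primitive generators in (A2) vanish in $T(V)_{[1]}$,
and the remaining ones vanish in $T(V)_{[c]}$ by Lemma \ref{1.2} (3).
Thus $T(V)_{[c]}$ is a quotient of $\tB$, and
\begin{equation*}
  \kappa(V)\le c+\kappa(T(V)_{[c]})\le c+\kappa(\tB).
\end{equation*}

For a nilpotent Lie algebra $\n$, the ideal $\n^{(s)}$ lies in the $2^s$-th term of the lower central series.
So $\n^{(s)}\ne0$ implies $2^s\le\dim\n$.
Since $\dim\n(V)\le|\Delta_+|\le\log_2\dim\B(V)$, the last assertion follows.
\end{proof}

\subsection{}
The next lemma is presumably known. We give a proof because it is not enough to count heights:
in type $D_4$, the root of height $4$ is not a sum of two roots of height $2$.

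\begin{lemma}\label{3.2}
Let $\n$ be the positive part of a simple Lie algebra with Coxeter number $h$.
Then $\dl\n=\lfloor\log_2(h-1)\rfloor+1$.
\end{lemma}

\begin{proof}
The ideal $\n^{(s)}$ is the sum of the root spaces over a set $\Phi_s$ of positive roots,
and $\Phi_{s+1}$ consists of the roots which are sums of two members of $\Phi_s$.
The members of $\Phi_s$ have height $\ge2^s$, while the highest root has height $h-1$.
It remains to prove that $\Phi_s\ne\emptyset$ whenever $2^s\le h-1$.
This is clear for $s\le1$, since $\Phi_1$ consists of the non-simple positive roots.
We will use two facts.
\begin{itemize}
\item[(i)] If $\beta\in\Phi_s$, and $\gamma$ is a root with $\gamma\ge\beta$, then $\gamma\in\Phi_s$.
\item[(ii)] The sum of the simple roots along a path with at least $2^s$ vertices in the Dynkin diagram belongs to $\Phi_s$.
\end{itemize}
The first holds because $\n^{(s)}$ is an ideal.
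The second follows by induction, on cutting the path in two.
It settles type $A_n$, in which $h-1=n$.
Below we use the notation and numbering of Bourbaki \cite{B}.

In types $B_n$, $C_n$, $D_n$, let $s\ge2$ and $m=2^{s-1}$.
The inequality $2^s\le h-1$ means $m\le n-1$ in types $B_n$, $C_n$, and $m\le n-2$ in type $D_n$.
By (ii), $\epsilon_1-\epsilon_{m+1}\in\Phi_{s-1}$.
The root $\epsilon_2+\epsilon_{m+1}$ is $\ge\alpha_2+\dots+\alpha_n$ in types $B_n$, $C_n$,
and $\ge\alpha_2+\dots+\alpha_{n-1}$ in type $D_n$.
So it belongs to $\Phi_{s-1}$, by (i) and (ii).
Hence $\epsilon_1+\epsilon_2\in\Phi_s$.

In the exceptional types we write a root as the string of its coefficients.
In type $G_2$ we have $h-1=5$, and $32=11+21\in\Phi_2$.
In type $F_4$ we have $h-1=11$.
Here $1220=1100+0120$ and $1122\ge1111$ belong to $\Phi_2$, so that $2342=1220+1122\in\Phi_3$.
In type $E_6$ we have $h-1=11$, and
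\begin{equation*}
  112211=111100+001111\in\Phi_3
\end{equation*}
by (ii).
In type $E_7$ we have $h-1=17$. The root $1122110$ belongs to $\Phi_3$ as we have just seen, and so does
\begin{equation*}
  1112211=1011100+0101111 .
\end{equation*}
Their sum is the highest root $2234321$, which therefore belongs to $\Phi_4$.
Finally, $E_8$ contains $E_7$, and has $h-1=29<2^5$.
\end{proof}

\subsection{}
Let $(a_{ij})$ be an indecomposable Cartan matrix of finite type, with Coxeter number $h$.
Let $d_i\in\{1,2,3\}$ be the coprime integers such that $d_ia_{ij}=d_ja_{ji}$.
We say that $V$ is of \emph{Cartan type} $(a_{ij})$, with parameter $q$, if
\begin{equation}\label{eq3.1}
  q_{ii}=q^{d_i},\qquad q_{ij}q_{ji}=q^{d_ia_{ij}}\quad(i\ne j).
\end{equation}
We suppose that $q$ is a root of unity whose order $N$ satisfies
\begin{equation}\label{eq3.2}
  \begin{cases}
    N\ge3 & \text{in types } A,\ D,\ E,\\
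    N\ge5 & \text{in types } B,\ C,\ F,\\
    N\ge5,\ N\ne6 & \text{in type } G.
  \end{cases}
\end{equation}
Then $\mathfrak{O}=\Delta_+$ is the usual set of positive roots, and the following hold.
\begin{itemize}
\item[(A3)] The algebra $\tB$ is defined by the quantum Serre relations
$(\operatorname{ad}_cx_i)^{1-a_{ij}}x_j=0$, $i\ne j$, alone; see \cite{A2} and \cite[Section 4]{AA}.
\item[(A4)] If $\chi(\alpha,\beta)^{N_\beta}=1$ for all $\alpha,\beta\in\Delta_+$,
then $Z$ is the graded dual of the enveloping algebra of the positive part of a simple Lie algebra,
whose Cartan matrix is $(a_{ij})$ or its transpose; see \cite{AAR}.
This is a form of Lusztig's quantum Frobenius map \cite{L}.
\end{itemize}

\begin{theorem}\label{3.3}
Assume \eqref{eq3.1} and \eqref{eq3.2}. Then
\begin{equation*}
  \kappa(V)=\dl\n(V)=\lfloor\log_2(h-1)\rfloor+1 .
\end{equation*}
\end{theorem}

\begin{proof}
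By Subsection \ref{twist}, neither $\kappa(V)$ nor $\dl\n(V)=\kappa(\tB)$ is changed by a twist.
So we may suppose that $q_{ij}=q^{m_{ij}}$, where
\begin{equation*}
  m_{ii}=d_i,\qquad m_{ij}=d_ia_{ij}\quad(i<j),\qquad m_{ij}=0\quad(i>j).
\end{equation*}
Each $m_{ij}$ is divisible by $d_j$.
Let $\beta=\sum_jb_j\alpha_j$ be a positive root, and let $d_\beta$ be the value of $d_i$ on the simple roots of the same length.
Then $\chi(\beta,\beta)=q^{d_\beta}$.
The numbers $b_jd_j/d_\beta$ are the coefficients of the coroot of $\beta$, and hence are integers.
Therefore $\chi(\alpha_i,\beta)=q^{\sum_jm_{ij}b_j}$ is a power of $\chi(\beta,\beta)$, and (A4) applies.
Transposition does not change the Coxeter number, so Lemma \ref{3.2} gives the second equality.

By (A4), $\n(V)/\n(V)^{(1)}$ has dimension $\theta$.
By Propositions \ref{2.2} (1) and \ref{2.3}, so has $P_{\ge2}(\tB)$.
This space is thus spanned by the $\theta$ elements $x_i^{N_{\alpha_i}}$.
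Together with (A3), this shows that $\tB_{[1]}$ is the quotient of $T(V)$
by the ideal generated by these powers and the quantum Serre elements.
All of them are primitive in $T(V)$. Hence $T(V)_{[1]}$ is a quotient of $\tB_{[1]}$.
On the other hand, $\tB_{[1]}$ is a quotient of $T(V)_{[1]}$ by Lemma \ref{1.2} (1).
It follows that $T(V)_{[s]}=\tB_{[s]}$ for all $s\ge1$.
Since $\kappa(V)$ and $\kappa(\tB)$ are both positive, they are equal.
\end{proof}

\subsection{}
Theorem \ref{3.3} also gives the exact value for a family which is not of Cartan type.
Let $m\ge n\ge1$ and $\theta=m+n-1$, and let $q$ be a root of unity of order $N\ge3$.
Suppose that $q_{ii}$ equals $q$, $-1$, $q^{-1}$, according as $i<m$, $i=m$, $i>m$.
Suppose also that $q_{i,i+1}q_{i+1,i}$ equals $q^{-1}$ for $i<m$ and $q$ for $i\ge m$,
and that $q_{ij}q_{ji}=1$ for $|i-j|>1$.
This is the braiding attached to the distinguished Borel subalgebra of $\mathfrak{sl}(m|n)$.

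\begin{proposition}\label{3.4}
If $m\ge5$, then $\kappa(V)=\lfloor\log_2(m-1)\rfloor+1$.
\end{proposition}

\begin{proof}
Let $s$ denote the right-hand side, so that $s\ge3$.
Let $W$ and $W'$ be spanned by the $x_i$ with $i<m$ and with $i>m$, respectively.
They are of Cartan types $A_{m-1}$ and $A_{n-1}$, except that $W'=0$ if $n=1$.
By Theorem \ref{3.3}, $\kappa(W)=s\ge\kappa(W')$. Hence $\kappa(V)\ge s$ by Lemma \ref{1.3} (1).

By \cite[Section 5.1]{AA}, $\B(V)$ is defined by relations of degree $\le4$
and by the $N$-th powers of the root vectors of $\B(W)$ and $\B(W')$.
The former hold in $T(V)_{[s]}$ by Lemma \ref{1.2} (3).
The latter hold in $T(W)_{[s]}$ or in $T(W')_{[s]}$, and hence in $T(V)_{[s]}$.
\end{proof}

\section{Pointed Hopf algebras and small quantum groups}

\subsection{}
Let $H$ be a finite-dimensional pointed Hopf algebra whose group $\Gamma$ of grouplikes is abelian,
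and suppose $H\ne k\Gamma$.
Its infinitesimal braiding $V$ is of diagonal type. We use the following two theorems.
\begin{itemize}
\item[(A5)] The graded Hopf algebra $\gr H$ associated to the coradical filtration is the bosonization $\B(V)\#k\Gamma$;
see \cite{A1}.
\item[(A6)] $H$ is isomorphic to a cocycle deformation of $\gr H$; see \cite{AG}.
For the Hopf algebras of \cite{AS} this was proved earlier in \cite{M}.
\end{itemize}

Choose $a_1,\dots,a_\theta\in H$, with $g_i\in\Gamma$ and characters $\chi_i$ of $\Gamma$, such that
\begin{equation}\label{eq4.1}
  \Delta(a_i)=a_i\otimes1+g_i\otimes a_i,\qquad ga_ig^{-1}=\chi_i(g)a_i\quad(g\in\Gamma),
\end{equation}
and such that the $a_i$ induce a basis of $V$ in $\gr H$.
Let $\Gamma\langle X\rangle$ be the Hopf algebra generated by $\Gamma$ and $X_1,\dots,X_\theta$,
with the formulae \eqref{eq4.1} as its only relations and its coproduct.
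Let $J$ be the kernel of the surjection $\Gamma\langle X\rangle\to H$ given by $X_i\mapsto a_i$.
Set $J_0=0$, and let $J_{s+1}/J_s$ be the ideal of $\Gamma\langle X\rangle/J_s$
generated by the skew-primitives which lie in $J/J_s$.
The \emph{combinatorial rank} $\kappa(H)$ is the least $s$ with $J_s=J$; see \cite{K,KA}.

\begin{proposition}\label{4.1}
We have $\kappa(H)=\kappa(V)$, for every choice of the $a_i$.
\end{proposition}

\begin{proof}
Set $E=\B(V)\#k\Gamma$ and $F=T(V)\#k\Gamma$, and let $p:F\to E$ be the projection.
By (A5) and (A6), we may identify $H$ with $E^\omega$, where $\omega$ is a normalized $2$-cocycle on $E$.
We denote its pull-back to $F$ by $\omega$, too.
Thus $F^\omega$ is the coalgebra $F$ with the product
\begin{equation*}
  u\cdot v=\omega(u_1,v_1)\,u_2v_2\,\omega^{-1}(u_3,v_3),
\end{equation*}
and $p:F^\omega\to H$ is a Hopf algebra map.

We first identify this map with $\Gamma\langle X\rangle\to H$.
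Since $E$ is coradically graded and $p$ is bijective in degrees $\le1$,
each $a_i$ has a unique lift $\tilde a_i\in F$ of degree $\le1$.
It has the form $\tilde a_i=y_i+\lambda_i(1-g_i)$, where $\lambda_i\in k$,
and the $y_i$ form a basis of $V$ with $y_i$ homogeneous of $\Gamma$-degree $g_i$.
The formula for the product shows that $g\cdot\tilde a_i\cdot g^{-1}$ has degree $\le1$.
Hence the $\tilde a_i$ satisfy \eqref{eq4.1} in $F^\omega$,
and $X_i\mapsto\tilde a_i$ defines a Hopf algebra map $\Gamma\langle X\rangle\to F^\omega$ over $H$.
By the same formula, $\tilde a_{i_1}\cdot\,\cdots\,\cdot\tilde a_{i_n}\cdot g$
is a non-zero multiple of $y_{i_1}\cdots y_{i_n}g$, plus terms of degree $<n$.
So this map is bijective.

Next we compare the ideals $J_s$ for $F^\omega\to H$ with those for $F\to E$.
Suppose that they agree at the step $s$.
The two quotients by $J_s$ are then cocycle deformations of each other, with the same coalgebra.
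So the skew-primitives in $J/J_s$ span the same coideal for both.
Let $I$ and $I^\omega$ be the ideals which it generates for the original and for the deformed product, respectively.
The bi-ideal $I$ lies in $J/J_s$, so $\omega$ descends to the quotient by $I$.
Hence $I$ is also an ideal for the deformed product, and $I^\omega\subset I$.
Deforming back by $\omega^{-1}$, we obtain $I\subset I^\omega$.
Thus the ideals agree at every step.

Finally, let $R=T(V)_{[s]}$. The skew-primitives of $R\#k\Gamma$ span a subspace of $k\Gamma\oplus P(R)\#k\Gamma$,
and those which vanish in $E$ span $P_{\ge2}(R)\#k\Gamma$.
It follows by induction that $F/J_s=T(V)_{[s]}\#k\Gamma$ for all $s$.
\end{proof}

\begin{theorem}\label{4.2}
Let $H$ and $V$ be as above.
\begin{enumerate}
\item We have $\dl\n(V)\le\kappa(H)\le\dl\n(V)+c$, and
\begin{equation*}
  \kappa(H)\le\log_2\log_2\dim H+c+1 .
\end{equation*}
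\item Suppose that each component of $V$ is of Cartan type and satisfies \eqref{eq3.2}.
Let $h$ be the largest Coxeter number of a component. Then
\begin{equation*}
  \kappa(H)=\lfloor\log_2(h-1)\rfloor+1 .
\end{equation*}
\item The hypothesis of {\rm (2)} is satisfied if all prime divisors of $|\Gamma|$ are greater than $7$.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (1) and (2) follow from Proposition \ref{4.1}, Lemma \ref{1.3} (2), and Theorems \ref{3.1} and \ref{3.3}.
In the situation of (3), all components of $V$ are of finite Cartan type by \cite{AS}.
Their parameters have orders $N>1$ dividing $|\Gamma|$, so that $N\ge11$.
\end{proof}

\subsection{}
Let $\g$ be a simple Lie algebra with Coxeter number $h$, and let $v$ be a root of unity of odd order $\ell\ge3$.
Suppose that $\ell\ge5$ if $\g$ is not simply laced, and that $\ell$ is prime to $3$ in type $G_2$.
The infinitesimal braiding of Lusztig's small quantum group $u_v(\g)$ has two components.
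Both are of the Cartan type of $\g$, and their parameters are $v^2$ and $v^{-2}$.
The Borel part $u_v^{\ge0}(\g)$ has the first of these as its infinitesimal braiding.
Theorem \ref{4.2} (2) therefore gives the following.

\begin{corollary}\label{4.3}
The Hopf algebras $u_v(\g)$ and $u_v^{\ge0}(\g)$ have combinatorial rank $\lfloor\log_2(h-1)\rfloor+1$.
Here $h-1$ equals $n$ in type $A_n$, $2n-1$ in types $B_n$ and $C_n$, and $2n-3$ in type $D_n$.
In the exceptional types the values are as follows.
\begin{equation*}
\begin{array}{c|ccccc}
  \g & G_2 & F_4 & E_6 & E_7 & E_8\\ \hline
  \kappa & 3 & 4 & 4 & 5 & 5
\end{array}
\end{equation*}
\end{corollary}

The same values hold for the finite-dimensional multiparameter versions,
since Theorem \ref{4.2} (2) involves only the scalars in \eqref{eq3.1}.
In type $B_n$, $n\ge2$, our formula agrees with that of \cite{KD1},
because $\lfloor\log_2(2n-1)\rfloor=\lfloor\log_2(n-1)\rfloor+1$.

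For $\g=\mathfrak{sl}_{n+1}$ and $\ell$ fixed, $u_v(\g)$ has dimension $\ell^{n(n+2)}$
and combinatorial rank $\lfloor\log_2n\rfloor+1$.
So the doubly logarithmic bound in Theorem \ref{4.2} (1) has the correct order of growth.

\end{document}
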